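\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gon}{gon}
\def\endproof{$\hfill\square$}

\begin{document}
\title{Ramified torsion points on semistable curves over arbitrary $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $K$ be a $p$-adic field of absolute ramification index $e$, and let $q$ be the least power of $p$ with $\varphi(q)>e$. Let $X$ be a curve of genus at least $2$ over $K$ with semistable Jacobian. We show that the Galois stable torsion packets of $X$ are unramified as soon as the gonality of $X$ exceeds $2q$. There is no restriction on $p$ or $e$, and for each odd $p$ the number $2q$ is optimal for infinitely many fields $K$. This is a form of Coleman's conjecture that holds over every $p$-adic field; the conjecture itself, which concerns good reduction with $e=1$ and $p\ge 5$, was recently proved by Minamide. We also give a threshold that is independent of $p$. As an application, on a semistable curve of gonality greater than $512(d+1)^4$ over a number field of degree $d$, the Galois stable torsion packets are unramified at all finite places.

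\section{Introduction}

We fix a prime $p$. Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p$. Let $O_K$ be its ring of integers, $e$ its absolute ramification index, and $I_K\subseteq\Gal(\bar K/K)$ its inertia group. Let $q$ be the least power of $p$ such that $\varphi(q)>e$, where $\varphi$ is Euler's function. Thus
$$p\le q\le \frac{p^2e}{p-1},\qquad\text{and}\qquad q=p\ \text{ if }\ e<p-1.$$

Let $X$ be a smooth, projective, geometrically connected curve of genus $g\ge 2$ over $K$, with Jacobian $J$. A {\it torsion packet} is a maximal subset of $X(\bar K)$ all of whose differences are torsion in $J(\bar K)$. A point of $X(\bar K)$ is {\it ramified} if $I_K$ does not fix it. For $x\in X(\bar K)$, let $w(x)$ be the least degree of a non-constant function on $X_{\bar K}$ whose only pole is $x$. If $\gon(X)$ is the gonality of $X_{\bar K}$, then $\gon(X)\le w(x)\le g+1$, and $w(x)\le g$ exactly when $x$ is a Weierstrass point.

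Coleman conjectured that a Galois stable torsion packet has no ramified point if $e=1$, $p\ge 5$, and $X$ has good reduction (\cite{C}, Conjecture B). For semistable curves over ramified fields this conclusion is false, even in arbitrarily large genus. The problem treated here is to find what remains of it over a given field $K$. Our answer is the following theorem.

\begin{thm}\label{T1}
Let $x$ be a ramified point of an $I_K$-stable torsion packet of $X$.

\medskip{\bf (a)} If $J$ has semistable reduction, then $w(x)\le 2q$.

\smallskip{\bf (b)} If $J$ has good reduction, then $w(x)\le q$. The same inequality holds without any hypothesis on $J$ if $x$ extends to an integral point of a smooth $O_K$-scheme with generic fiber $X$.
\end{thm}

If $p$ is odd and $K=\mathbb Q_p(\zeta_{p^n}+\zeta_{p^n}^{-1})$ with $n\ge 1$, then there are curves of arbitrarily large genus as in (a) with $\gon(X)=w(x)=2q$ (cf. Example 1).

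Coleman proved his conjecture when $p>2g$ and when the reduction is ordinary or superspecial. Tamagawa \cite{T} obtained the same conclusion, under mild extra conditions, for Jacobians with ordinary semistable reduction. For $e=1$, $p$ odd, and $J$ with good reduction, Hoshi \cite{H} showed that the torsion points on $X$ become unramified after multiplication by $p$; for such points this gives (b). Minamide \cite{M} has recently proved the whole conjecture, assuming only that $e=1$, that $p\ge 5$, and that $J$ has good reduction. Under these hypotheses his theorem is stronger than ours, as it has no exceptions. For arbitrary $e$, the closest result we know is due to R\"ossler \cite{Ro}: if $p$ is odd, $k=\bar k$, and $J$ is semistable, then the torsion points on $X$ are defined over the quadratic extension of $K(J[p])$. The degree of that field is not bounded independently of $g$. We are not aware of an earlier criterion for unramifiedness that covers all semistable Jacobians over an arbitrary $K$.

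For global applications one needs a bound that does not grow with $p$. We put
$$c(e):=512(e+1)^4.$$

\begin{thm}\label{T2}
We assume that $J$ has semistable reduction. Let $x$ be a ramified point of an $I_K$-stable torsion packet of $X$. Then $w(x)\le c(e)$. If $p\ge(4e+4)^4$, then either $w(x)=2$ or $g\le 4(e+1)^4+2$.
\end{thm}

We do not know the optimal growth of such a bound in $e$. It is at least linear (cf. Example 1).

\begin{cor}\label{C1}
We assume that $J$ has semistable reduction and we put $c:=\min\{2q,c(e)\}$. Let $T$ be an $I_K$-stable torsion packet of $X$. If $\gon(X)>c$, then $I_K$ acts trivially on $T$. If $g\ge c$, then $I_K$ fixes each point of $T$ that is not a Weierstrass point.
\end{cor}

\begin{cor}\label{C2}
Let $Y$ be a smooth, projective, geometrically connected curve of genus at least $2$ over a number field $F$ of degree $d$. Let $y\in Y(\bar F)$ belong to a Galois stable torsion packet. We assume either that $\gon(Y)>c(d)$, or that $Y$ has genus at least $c(d)$ and $y$ is not a Weierstrass point. Then $F(y)/F$ is unramified at every finite place at which the Jacobian of $Y$ is semistable.
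\end{cor}

If $Y$ is embedded in its Jacobian over $F$, then Corollary \ref{C2} applies to the torsion points on $Y$ and, more generally, to the points of $Y$ that have a non-zero multiple in the Mordell--Weil group.

All these results rest on the next theorem, whose bound depends neither on the group scheme nor on the extension.

\begin{thm}\label{T3}
Let $L/K$ be a finite, ramified Galois extension, and let $H$ be the smallest non-trivial ramification subgroup of $\Gal(L/K)$. Let $G$ be a commutative, separated group scheme of finite type over $O_K$. Let $P\in G(O_L)$ be such that $\gamma P-P$ is torsion for all $\gamma\in I_K$. Then $q(\sigma P-P)=0$ for all $\sigma\in H$.
\end{thm}

For the torsion points of a fixed $p$-divisible group, a statement of this kind follows from Sen's theorem \cite{Sen}, with a constant that depends on the group. Our proof converts the conjugates of $P$ into roots of unity taken as values by polynomials at the roots of an Eisenstein polynomial. It then counts in two ways the points of a disc at which such polynomials take roots of unity as values. Counting zeros of logarithms in residue discs is also the basis of \cite{C}. The use of relations such as $(\sigma-1)^2P=0$ to produce functions of small degree is due to Ribet and Tamagawa (see \cite{BR}).

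Section 2 contains the counting lemma. In Section 3 we prove Theorem \ref{T3} and a complement to it for $e<p-1$. Theorem \ref{T1} is proved in Section 4, and Theorem \ref{T2} and the two corollaries are proved in Section 5. Section 6 constructs the examples.

\section{Unit polynomials}

Theorems \ref{T1} to \ref{T3} are not affected if we replace $K$ by the completion of its maximal unramified extension. In their proofs we therefore assume that $k$ is algebraically closed. Let $C$ be the completion of $\bar K$, let $O_C$ be its ring of integers, and let $\mathfrak m$ be the maximal ideal of $O_C$. The valuation $v$ of $C$ is normalized by $v(p)=1$.

\subsection{Discs}

By a {\it disc} we mean a set $D=D(a,r):=\{t\in C\mid v(t-a)\ge r\}$ with $a\in\mathfrak m$ and $r\in\mathbb Q_{>0}$. Let $F\neq 0$ be a power series over $C$ that converges on $\mathfrak m$, and write $F=\sum_{i\ge 0}c_i(t-a)^i$. We put
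$$v_D(F):=\min_{i\ge 0}\,(v(c_i)+ir),$$
and we let $n_D(F)$ be the largest index at which the minimum is attained. By Weierstrass preparation, $v_D(F)$ is the minimum of $v(F(t))$ for $t\in D$, and $n_D(F)$ is the number of zeros of $F$ in $D$, counted with multiplicities.

For $\rho>0$ let $\nu(\rho)$ be the number of roots of unity $\zeta\in C$ with $v(\zeta-1)\ge\rho$. It is a power of $p$. A root of unity $\zeta$ of order $p^j>1$ satisfies $v(\zeta-1)=1/\varphi(p^j)$. Thus for $j\ge 1$ we have
\begin{equation}\label{F1}
\nu(\rho)\ge p^j\quad\Longleftrightarrow\quad\rho\le 1/\varphi(p^j).
\end{equation}

\begin{df}\label{D1}
A unit polynomial is a non-constant polynomial $\eta\in O_C[t]$ such that $\eta(\mathfrak m)\subseteq 1+\mathfrak m$. Let $\mathcal U$ be a finite, non-empty set of unit polynomials. A disc is admissible for $\mathcal U$ if it contains a point at which the value of each $\eta\in\mathcal U$ is a root of unity.
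\end{df}

We fix such a set $\mathcal U$. For an admissible disc $D=D(a,r)$ and for $\eta\in\mathcal U$, let
$$\rho_\eta:=v_D(\eta-\eta(a))>0\qquad\text{and}\qquad\delta_\eta:=n_D(\eta-\eta(a))\ge 1.$$
The polynomial $\eta$ maps $D$ onto $\{b\in C\mid v(b-\eta(a))\ge\rho_\eta\}$, and it takes each of these values $\delta_\eta$ times. In particular $\rho_\eta$ and $\delta_\eta$ do not depend on the choice of the center $a$. We define
$$\rho(D):=\min_{\eta\in\mathcal U}\rho_\eta,\qquad
\delta(D):=\max\{\delta_\eta\mid\rho_\eta=\rho(D)\},$$
$$Z(D):=\delta(D)\,\nu(\rho(D)).$$
For fixed $a$, the function $r\mapsto\rho(D(a,r))$ is a minimum of finitely many affine functions and so it is continuous.

\subsection{The counting lemma}

\begin{lemma}\label{L1}
Let $D=D(a,r)$ be an admissible disc.

\medskip{\bf (a)} If $\nu(\rho(D))>1$, then $Z(D)\le\dfrac{p}{(p-1)r}$.

\smallskip{\bf (b)} If $D_1,\ldots,D_l$ are pairwise disjoint admissible discs contained in $D$, then $\sum_{j=1}^lZ(D_j)\le Z(D)$.
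\end{lemma}
{\bf Proof.} The coefficients of a unit polynomial are integral, so $\rho(D)\ge\delta(D)r$. If $\nu(\rho)>1$, then (\ref{F1}) gives $\rho\,\nu(\rho)\le p/(p-1)$. This proves (a).

We prove (b). For $\eta\in\mathcal U$, the power series $\log\eta$ is non-zero and converges on $\mathfrak m$. The zeros of the logarithm on $1+\mathfrak m$ are simple and they are the roots of unity of $p$ power order. As $D$ is admissible, $\eta(D)$ is the translate of the group $\{1+z\mid v(z)\ge\rho_\eta\}$ by a root of unity. Therefore
$$n_D(\log\eta)=\delta_\eta\,\nu(\rho_\eta)\qquad\text{and}\qquad v_D(\log\eta)=\min_{i\ge 1}\,(i\rho_\eta-v(i)).$$
The last expression is strictly increasing in $\rho_\eta$. Let $\lambda$ be the least of the numbers $v_D(\log\eta)$. It follows that $Z(D)$ is the largest value of $n_D(\log\eta)$ among those $\eta$ for which $v_D(\log\eta)=\lambda$.

For $(b_\eta)\in O_C^{\mathcal U}$ we write $F:=\sum_\eta b_\eta\log\eta=\sum_ic_i(t-a)^i$. Then $v(c_i)+ir\ge\lambda$ for all $i$, with strict inequality for $i>Z(D)$. For $i=Z(D)$ we have equality, provided the image of $(b_\eta)$ in $k^{\mathcal U}$ avoids a certain hyperplane. In that case $F\ne 0$ and $n_D(F)=Z(D)$. The same applies to each $D_j$. As $k$ is infinite, one choice of $(b_\eta)$ works for all $l+1$ discs. Now (b) follows by counting the zeros of $F$.\endproof

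\section{The last ramification subgroup}

Let $L$, $H$, $G$, and $P$ be as in Theorem \ref{T3}. Let $\Gamma:=\Gal(L/K)$ and $m:=|\Gamma|$. We choose a uniformizer $\varpi$ of $L$. Its minimal polynomial $E\in O_K[t]$ is an Eisenstein polynomial, we have $O_L=O_K[t]/(E)$, and $v(\varpi)=1/(me)$. Let
$$r:=\max\{v(\gamma\varpi-\varpi)\mid\gamma\in\Gamma,\ \gamma\ne 1\}\ge 1/(me).$$
Then $H=\{\sigma\in\Gamma\mid v(\sigma\varpi-\varpi)\ge r\}$, and this is a normal subgroup of $\Gamma$. There are two cases (\cite{Se}, Chapter IV, Section 2). In the {\it tame case} we have $r=1/(me)$, and $H=\Gamma$ is cyclic of order prime to $p$. In the {\it wild case} we have $r>1/(me)$, and $H$ is an elementary abelian $p$-group.

Let $M\subseteq G(O_L)$ be the subgroup generated by the elements $\gamma P-P$ with $\gamma\in\Gamma$. It is finite and $\Gamma$-stable.

\subsection{Interpolation of characters}

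\begin{lemma}\label{L2}
For each character $\chi:M\to C^\times$ there is a polynomial $\eta_\chi\in O_C[t]$ such that
\begin{equation}\label{F2}
\eta_\chi(\gamma\varpi)=\chi(\gamma P-P)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
\end{lemma}
{\bf Proof.} We first make $P$ torsion by the usual Kummer construction, which serves the same purpose in \cite{M}, Lemma 2.1. Let $N\ge 1$ annihilate $M$. Then $b:=NP$ belongs to $G(O_L)^\Gamma=G(O_K)$. The quotient $(G\times\mathbb Z)/\mathbb Z(b,N)$ is a commutative group scheme that contains $G$ and that is, as a scheme, a disjoint union of $N$ copies of $G$. Its point $(P,1)$ is annihilated by $N$, and $\gamma(P,1)-(P,1)=\gamma P-P$. Hence we can assume that $P$ is torsion.

The conjugates of $P$ now generate a finite group $M'\supseteq M$, which defines a finite subgroup scheme of $G_K$. Its schematic closure $G'$ in $G$ is a flat subgroup scheme (\cite{Ra}, 2.1). It is the schematic image of $\coprod_{M'}\Spec O_L$ in the separated scheme $G$, so it is finite over $O_K$. We have $G'(C)=M'$ and $P\in G'(O_L)$.

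We extend $\chi$ to $M'$. We get a $C$-valued point of the Cartier dual of $G'$. As this dual is finite over $O_K$, the point is $O_C$-valued, so it is a homomorphism $G'_{O_C}\to\mathbb G_{m,O_C}$. Its composite with the base change of $P$ is a unit of $O_L\otimes_{O_K}O_C=O_C[t]/(E)$ whose value at $t=\gamma\varpi$ is $\chi(\gamma P)$. We divide this unit by $\chi(P)$ and lift it to $O_C[t]$.\endproof

\medskip
All the statements of this section are trivial if $M=0$, so we assume that $M\ne 0$. As $\eta_\chi(\varpi)=1$, we have $\eta_\chi(\mathfrak m)\subseteq 1+\mathfrak m$. By (\ref{F2}), $M$ is a $p$-group and $\eta_\chi$ is a unit polynomial whenever $\chi\ne 1$. We apply Section 2 to
$$\mathcal U:=\{\eta_\chi\mid\chi\ne 1\}.$$
Each disc that contains a conjugate of $\varpi$ is admissible. The disc $D_0:=D(\varpi,1/(me))$ contains all these conjugates. On it each member of $\mathcal U$ takes as values both $1$ and a non-trivial root of unity, so $\nu(\rho(D_0))>1$. Lemma \ref{L1} (a) gives
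\begin{equation}\label{F3}
Z(D_0)\le m\,\frac{pe}{p-1}.
\end{equation}

\subsection{Proof of Theorem \ref{T3}}

Let $\sigma\in H$ and let $p^s$ be the order of $\sigma P-P$. As $q\ge p$, we can assume that $s\ge 2$.

Let $\gamma\in\Gamma$. The element $\gamma\sigma P-\gamma P$ of $M$ also has order $p^s$. Hence for some $\chi$ the quotient $\eta_\chi(\gamma\sigma\varpi)/\eta_\chi(\gamma\varpi)$ is a root of unity of order $p^s$. As $\gamma\sigma\varpi\in D(\gamma\varpi,r)$, we get
$$\rho(D(\gamma\varpi,r))\le 1/\varphi(p^s)<1/\varphi(p^{s-1}).$$
By continuity there is a rational number $r'>r$ such that $\rho(D(\gamma\varpi,r'))\le 1/\varphi(p^{s-1})$ for all $\gamma\in\Gamma$. Then $Z(D(\gamma\varpi,r'))\ge p^{s-1}$, cf. (\ref{F1}).

By the definition of $r$, the $m$ discs $D(\gamma\varpi,r')\subseteq D_0$ are pairwise disjoint. From Lemma \ref{L1} (b) and (\ref{F3}) we get
$$m\,p^{s-1}\le m\,\frac{pe}{p-1}.$$
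This says that $\varphi(p^{s-1})\le e$. Thus $p^{s-1}<q$, and $p^s$ divides $q$.\endproof

\subsection{A bound on ranks for $e<p-1$}

The next proposition is needed only for Theorem \ref{T2}. In the tame case, the restriction on digits that appears in its proof is the one found by Raynaud (\cite{Ra}, 3.4).

\begin{prop}\label{P1}
We assume that $e<p-1$. Let $H_0\subset H$ be a subgroup of index $n>1$ that fixes $P$, and let $h:=\lceil\log_pn\rceil$. Let $W$ be the group generated by the elements $\sigma P-P$ with $\sigma\in H$. Then $W$ is an $\mathbb F_p$-vector space of dimension at most $(e+1)^h$. If $W\ne 0$, then $n\ge(p-1)/e$.
\end{prop}
{\bf Proof.} We have $q=p$, so $pW=0$ by Theorem \ref{T3}. We assume that $W\ne 0$. We will use several times that $pe/(p-1)<e+1<p$.

There are $m/|H|$ distinct discs of the form $D(\gamma\varpi,r)$, and they are pairwise disjoint. By Lemma \ref{L1} (b) and (\ref{F3}), one of them, say $D=D(a,r)$ with $a=\gamma\varpi$, satisfies
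\begin{equation}\label{F4}
Z(D)\le|H|\,\frac{pe}{p-1}<p|H|.
\end{equation}
We put $P_1:=\gamma P$, $W_1:=\gamma W$, and $H_1:=\gamma H_0\gamma^{-1}$. Then $H_1$ has index $n$ in $H$ and fixes $P_1$, and $W_1$ is generated by the elements $\sigma P_1-P_1$ with $\sigma\in H$.

As $W_1\ne 0$, we have $\rho(D)\le 1/(p-1)$. If this inequality were strict, then for $r'$ slightly larger than $r$ each of the $|H|$ disjoint discs $D(\sigma a,r')\subseteq D$ with $\sigma\in H$ would satisfy $Z(D(\sigma a,r'))\ge p$. This contradicts (\ref{F4}). Hence $\rho(D)=1/(p-1)$, and (\ref{F4}) becomes
\begin{equation}\label{F5}
\delta(D)\le\frac{e|H|}{p-1}.
\end{equation}

We choose $b\in C$ with $v(b)=r$, taking $b=a$ in the tame case. For $\sigma\in H$ let $z(\sigma)\in k$ be the residue of $(\sigma a-a)/b$. The map $z:H\to k$ is injective. In the tame case $\omega:=1+z$ is a character of $H$, and in the wild case $z$ is additive (\cite{Se}, Chapter IV, Section 2). Each function $H\to k$ is in a unique way a polynomial in $z$ of degree less than $|H|$, which we call its degree.

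For a linear form $\alpha:W_1\to\mathbb F_p$ let $f_\alpha(\sigma):=\alpha(\sigma P_1-P_1)$. We fix a root of unity $\zeta$ of order $p$. If $\alpha\ne 0$, we extend the character $\zeta^\alpha$ of $W_1$ to a character $\chi$ of $M$. As $\rho(D)=v(\zeta-1)$, the polynomial
$$\frac{1}{\zeta-1}\left(\frac{\eta_\chi(a+bt)}{\eta_\chi(a)}-1\right)$$
has coefficients in $O_C$, and its reduction has degree at most $\delta(D)$. By (\ref{F2}), the value of this reduction at $z(\sigma)$ is $f_\alpha(\sigma)$. Thus $f_\alpha$ has degree at most $\delta(D)$.

Let $\mathcal F$ be the $k$-vector space spanned by the constant function $1$ and by all the $f_\alpha$. It has dimension $1+\dim W$ and it has a basis of $\mathbb F_p$-valued functions. Its members factor through $H/H_1$, and they have degree at most $e|H|/(p-1)$ by (\ref{F5}). It is stable under translations, because $f_\alpha(\tau\sigma)=f_{\alpha\circ\tau}(\sigma)+f_\alpha(\tau)$. We show that $\dim\mathcal F\le(e+1)^h$ and that $n\ge(p-1)/e$.

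\smallskip
{\it The tame case.} The space $\mathcal F$ has a basis of characters $\omega^j$ with $0\le j<m$. Let $\Sigma$ be the set of the corresponding fractions $j/m$. Then
$$\Sigma\subseteq\tfrac1n\mathbb Z\cap[0,e/(p-1)].$$
As $\Sigma$ has at least two elements, we get $n\ge(p-1)/e$. The space $\mathcal F$ is stable under $f\mapsto f^p$, so $\Sigma$ is stable under multiplication by $p$ modulo $1$. Each $y\in\Sigma$ satisfies $py<e+1$, and therefore all the digits of $y$ in base $p$ are at most $e$. As $p^h\ge n$, an element of $\Sigma$ is determined by its first $h$ digits. Thus $|\Sigma|\le(e+1)^h$.

\smallskip
{\it The wild case.} Here $n=p^h\ge p$. We write $|H|=p^u$. The functions $H\to k$ form a free module of rank $1$ over $k[H]$, which acts by translations. Let $\partial$ be the operator on them given by the Hasse derivative of order $p^{u-1}$ with respect to $z$. It commutes with translations and it kills the constants. Thus it is an element of the augmentation ideal $\mathfrak a$ of $k[H]$. The members of $\mathcal F$ have degree less than $(e+1)p^{u-1}$, so $\partial^{e+1}\mathcal F=0$. For $i\ge 0$ let $\partial_i\in\mathfrak a$ be obtained by raising the coefficients of $\partial$ to the power $p^i$. As $\mathcal F$ has a basis of $\mathbb F_p$-valued functions, we also have $\partial_i^{e+1}\mathcal F=0$.

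We check that the $\partial_i$ span $\mathfrak a/\mathfrak a^2=k\otimes_{\mathbb F_p}H$. Their span is stable under the Frobenius map of $k$, so it is defined over $\mathbb F_p$. If it were a proper subspace, there would be a non-zero homomorphism $\beta:H\to\mathbb F_p$ with $\partial\beta=0$. The functions $z,z^p,\ldots,z^{p^{u-1}}$ form a basis of $\Hom(H,k)$, and $\beta$ has $p^{u-1}$ zeros. Hence $\beta$ has degree exactly $p^{u-1}$, and $\partial\beta\ne 0$. This is a contradiction.

Let $R$ be the image of $k[H]$ in $\End(\mathcal F)$. It is a quotient of $k[H/H_1]$, so it is a local artinian $k$-algebra of embedding dimension at most $h$. It is therefore generated by at most $h$ of the $\partial_i$, and $\dim R\le(e+1)^h$. The pairing $(\theta,f)\mapsto(\theta f)(1)$ embeds $\mathcal F$ in the dual of $R$. Thus $\dim\mathcal F\le(e+1)^h$.\endproof

\section{Proof of Theorem \ref{T1}}

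Semistability enters through the following well-known fact.

\begin{lemma}\label{L3}
Let $A$ be an abelian variety over $K$ with semistable reduction, and let $\mathcal A$ be its N\'eron model over $O_K$. Let $L/K$ be a finite Galois extension. Then $\gamma P-P\in\mathcal A(O_L)$ for all $P\in A(L)$ and $\gamma\in\Gal(L/K)$.
\end{lemma}
{\bf Proof.} We use Raynaud's uniformization (\cite{BL}, Section 1). As $k$ is algebraically closed, both its torus and its lattice are split. It thus provides an extension $\tilde G$ of an abelian scheme $B$ over $O_K$ by a torus $\mathbb G_m^j$, together with a Galois equivariant surjection $\tilde G(L)\to A(L)$ that maps $\tilde G(O_L)$ into $\mathcal A(O_L)$. The group $\tilde G(O_L)$ surjects onto $B(O_L)=B(L)$. Hence $\tilde G(L)$ is generated by $\tilde G(O_L)$ and $(L^\times)^j$. The lemma follows, as $\gamma(y)/y\in O_L^\times$ for all $y\in L^\times$.\endproof

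\medskip
Let $x$ be as in Theorem \ref{T1}. If $J$ is semistable, then $X$ has a stable model over $O_K$ (\cite{DM}, Theorem 2.4). Thus in all the cases of the theorem, $X$ is the generic fiber of a smooth $O_K$-scheme with non-empty special fiber. By Hensel's lemma there is a point $x_0\in X(K)$.

Let $L$ be the Galois closure of $K(x)$ over $K$. We have $L\ne K$. Let $H$ be the smallest non-trivial ramification subgroup of $\Gal(L/K)$. If the normal subgroup $H$ fixed $x$, then it would fix all the conjugates of $x$ and so it would be trivial. We can therefore choose $\sigma\in H$ with $\sigma x\ne x$. Let $P:=[x-x_0]\in J(L)$ and let $\mathcal J$ be the N\'eron model of $J$ over $O_K$.

We prove (a). The point $\sigma P-P=[\sigma x-x]$ is torsion, and it belongs to $\mathcal J(O_L)$ by Lemma \ref{L3}. Theorem \ref{T3} applied to this point gives $q(\sigma-1)^2P=0$. After applying $\sigma^{-1}$ we find that the divisor
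\begin{equation}\label{F6}
q\cdot\sigma x+q\cdot\sigma^{-1}x-2q\cdot x
\end{equation}
is principal. Both $\sigma x$ and $\sigma^{-1}x$ are different from $x$. Hence $w(x)\le 2q$.

We prove (b). We have $P\in\mathcal J(O_L)$: in the first case because $\mathcal J$ is proper, and in the second case by the N\'eron mapping property. Theorem \ref{T3} applied to $P$ shows that $q\cdot\sigma x-q\cdot x$ is principal. Hence $w(x)\le q$.\endproof

\section{Proofs of Theorem \ref{T2} and Corollaries \ref{C1} and \ref{C2}}

As in \cite{M}, we confront arithmetic information on a Galois orbit with classical bounds for linear series. We need only Clifford's theorem, in the following form.

\begin{lemma}\label{L4}
Let $S\subseteq X(\bar K)$ be a set of $n$ points whose differences belong to a finite subgroup $A$ of $J(\bar K)$. Then $|A|\ge(n/l)^l$ for each integer $l$ with $1\le l\le\min\{g,n/2\}$.
\end{lemma}
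{\bf Proof.} Let $K_X$ be a canonical divisor. Let $\Delta$ be a sum of $j<g$ distinct points of $S$ such that $h^0(\Delta)=1$. Then $h^0(K_X-\Delta)=g-j>0$. Let $B$ be the fixed part of $|K_X-\Delta|$. Clifford's theorem for $K_X-\Delta-B$ gives
$$2(g-j-1)\le 2g-2-j-\deg B,$$
that is, $\deg B\le j$. If a point $y$ is not in the support of $B$, then $h^0(\Delta+y)=1$ by the Riemann--Roch theorem. Thus there are at least $n-2j$ points $y\in S$ for which $\Delta+y$ is reduced and $h^0(\Delta+y)=1$.

By induction, the number of reduced divisors of degree $l$ that are supported on $S$ and have $h^0=1$ is at least
$$\frac{1}{l!}\prod_{j=0}^{l-1}(n-2j)=\prod_{j=0}^{l-1}\frac{n-2j}{l-j}\ge\left(\frac nl\right)^l,$$
where we used that $n\ge 2l$. The classes of these divisors are distinct and they lie in one coset of $A$.\endproof

\subsection{Proof of Theorem \ref{T2}}

We first assume that $p<(4e+4)^4$. If $e<p-1$, then $q=p$. If $e\ge p-1$, then $q\le 2pe\le 2e(e+1)$. In both cases $2q\le 2(4e+4)^4=c(e)$, and Theorem \ref{T1} (a) applies.

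From now on let $p\ge(4e+4)^4$. As $w(x)\le g+1$, it is enough to prove the last assertion of the theorem. Let $L$, $H$, and $P$ be as in Section 4. Let $H_0$ be the stabilizer of $x$ in the abelian group $H$, let $n>1$ be its index, and put
$$\lambda:=\log_pn\qquad\text{and}\qquad h:=\lceil\lambda\rceil.$$
The group $H/H_0$ is cyclic or is an elementary abelian $p$-group, so it is generated by $h$ elements $\sigma_1,\ldots,\sigma_h$. Let $\mathfrak I$ be the augmentation ideal of $\mathbb Z[H/H_0]$. We have
$$\mathfrak I^2P=\sum_{i=1}^h\mathfrak I\,(\sigma_i-1)P.$$
Each $(\sigma_i-1)P$ is a torsion point of $\mathcal J(O_L)$ fixed by $H_0$, cf. Lemma \ref{L3}. By Proposition \ref{P1}, $\mathfrak I^2P$ is a subspace of $J[p](\bar K)$ whose dimension $f$ satisfies
\begin{equation}\label{F7}
f\le\min\{2g,\ h(e+1)^h\}.
\end{equation}
If $f=0$, then the divisor (\ref{F6}) is principal with $1$ in place of $q$, and $w(x)=2$. We can thus assume that $f>0$. Then Proposition \ref{P1} gives $n\ge(p-1)/e\ge p/(e+1)\ge p^{3/4}$. In particular
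$$n\ge 512,\qquad\lambda\ge 3/4,\qquad\text{and}\qquad h\le 2\lambda.$$

The group $\mathfrak IP/\mathfrak I^2P$ is a quotient of $\mathfrak I/\mathfrak I^2\cong H/H_0$. Hence $|\mathfrak IP|\le np^f$. We apply Lemma \ref{L4} to $S=Hx$ and $A=\mathfrak IP$, with $l:=\min\{g,\lfloor\sqrt n\rfloor\}$. We get
\begin{equation}\label{F8}
n^{l/2}\le(n/l)^l\le np^f.
\end{equation}
From (\ref{F7}) and (\ref{F8}) it follows that
$$l\le 2+2f/\lambda\le 2+4(e+1)^h.$$
On the other hand $(e+1)^h\le(p^{1/4}/4)^{2\lambda}\le\sqrt n/8$. Thus $l\le 2+\sqrt n/2<\lfloor\sqrt n\rfloor$. We conclude that $l=g$ and that $g\le 2+4(e+1)^h$. This proves the theorem if $h\le 4$.

Finally let $h\ge 5$. Then $\lambda>4$ and $h<5\lambda/4$. Therefore
$$g\le(4e+4)^h\le p^{h/4}\le n^{5/16}\qquad\text{and}\qquad p^f\le p^{2g}\le n^{g/2}.$$
Now (\ref{F8}) with $l=g$ gives $n^{11g/16}\le n^{1+g/2}$, and so $g\le 5$.\endproof

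\subsection{Proofs of Corollaries \ref{C1} and \ref{C2}}

By Theorems \ref{T1} and \ref{T2}, a ramified point $x\in T$ satisfies $w(x)\le c$. We always have $w(x)\ge\gon(X)$, and $w(x)=g+1$ if $x$ is not a Weierstrass point. This proves Corollary \ref{C1}.

Each completion of $F$ at a finite place has absolute ramification index $e\le d$, so $c(e)\le c(d)$. Corollary \ref{C2} follows by applying Corollary \ref{C1} to all the conjugates of $y$, over each completion at which the Jacobian is semistable.\endproof

\section{Lower bounds}

In this section $k$ is again any perfect field of characteristic $p$. Let $\breve K$ be the completion of the maximal unramified extension of $K$.

\begin{prop}\label{P2}
Let $\zeta\in\bar K$ be a root of unity of order $N\ge 3$. We assume that $\zeta+\zeta^{-1}\in K$ and that $K(\zeta)/K$ is ramified. Then for each $l\ge N$ there is a smooth, projective, geometrically connected curve over $K$ of genus $(N-1)(l-1)$ and gonality $N$ which has a semistable Jacobian and which has a Galois stable torsion packet containing a ramified point $x$ with $w(x)=N$.
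\end{prop}
{\bf Proof.} Let $\theta:=\zeta-\zeta^{-1}$. The non-trivial automorphism of $K(\zeta)=K(\theta)$ over $K$ sends $\zeta$ to $\zeta^{-1}$ and it exchanges the linear forms $\ell_\pm:=t_0\pm\theta t_1$. Hence the coprime forms
$$A_1:=(\ell_+^N-\ell_-^N)/\theta\qquad\text{and}\qquad A_2:=\ell_+^N+\ell_-^N$$
have coefficients in $K$. The $N$ zeros of $A_1$ are given by $\ell_+=\zeta^i\ell_-$. They are distinct, and they are $K$-rational because the automorphism fixes them. Let $B_1:=\prod_{i=1}^l(s_0-is_1)$ and $B_2:=s_1^l$. We consider the pencil of curves of bidegree $(l,N)$
$$X_\epsilon:\quad B_1(s)A_1(t)=\epsilon\,B_2(s)A_2(t)\qquad\text{in }\mathbb P^1\times\mathbb P^1.$$
Its members are geometrically connected of arithmetic genus $g=(N-1)(l-1)$. The curve $X_0$ is a union of $l+N$ lines and it is stable. None of its nodes is a base point of the pencil. By Bertini's theorem there is an open neighborhood $U$ of $0$ in $\mathbb A^1_K$ such that $X_\epsilon$ is smooth for $\epsilon\in U\setminus\{0\}$. We get a morphism $U\to\overline{\mathcal M}_g$.

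We check that $X_\epsilon$ has stable reduction over $\breve K$ if $\epsilon$ is small. Each line of $X_0$, marked by the nodes on it, extends to a stable pointed curve over $O_K$, as the moduli spaces of stable pointed curves of genus $0$ are proper schemes. By gluing we get a stable model of $X_0$ (\cite{Kn}). Let $Y\to\overline{\mathcal M}_g$ be an \'etale surjection, with $Y$ affine of finite type over $O_{\breve K}$. As $O_{\breve K}$ is strictly henselian, this model lifts to a point $y\in Y(O_{\breve K})$. The scheme $U_{\breve K}\times_{\overline{\mathcal M}_g}Y$ is \'etale over $U_{\breve K}$ and it has a $\breve K$-valued point above $(0,y)$. The set $Y(O_{\breve K})$ is open in $Y(\breve K)$. By the implicit function theorem, $X_\epsilon$ comes from a point of $Y(O_{\breve K})$ for all small $\epsilon$. We fix such an $\epsilon\in K^\times$ and put $X:=X_\epsilon$. Its Jacobian is semistable over $\breve K$ and hence over $K$.

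Let $S\subseteq X(\bar K)$ be the non-empty, Galois stable set of points at which $\ell_+\ell_-$ vanishes. These points are ramified, since they satisfy $t_0/t_1=\pm\theta$. Each fiber of the first projection $X\to\mathbb P^1$ is cut out by a non-zero linear combination of $\ell_+^N$ and $\ell_-^N$. Thus the fiber through a point $x\in S$ is the divisor $N\cdot x$. It follows that $w(x)\le N$ and that $S$ is contained in one torsion packet, which is Galois stable.

The canonical sheaf of $X$ is the restriction of $\mathcal O(l-2,N-2)$. Products of forms of bidegree $(1,1)$ show that any $N-1$ distinct points impose independent conditions on its sections. Therefore each reduced effective divisor of degree less than $N$ has $h^0=1$, and $\gon(X)\ge N$. Thus $\gon(X)=w(x)=N$.\endproof

\medskip\noindent{\bf Example 1} Let $p$ be odd, let $n\ge 1$, and let $K=\mathbb Q_p(\zeta_{p^n}+\zeta_{p^n}^{-1})$. Then $e=\varphi(p^n)/2$ and $q=p^n$. Proposition \ref{P2} applies to $\zeta=-\zeta_{p^n}$, whose order is
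$$N=2q=\frac{4pe}{p-1}.$$
Thus the bound of Theorem \ref{T1} (a) is attained over $K$ in arbitrarily large genus. For these values of $e$, the number $c(e)$ in Theorem \ref{T2} cannot be replaced by $4e$. Theorem \ref{T3} is optimal over $K$ as well, as one sees by taking $G=\mu_{p^n}$, $P=\zeta_{p^n}$, and $L=K(\zeta_{p^n})$.

\medskip\noindent{\bf Example 2} Let $p=2$, let $n\ge 2$, and let $K=\mathbb Q_2(\zeta_{2^n}+\zeta_{2^n}^{-1})$. Then $e=2^{n-2}$ and $q=2^n$. Proposition \ref{P2} applies with $N=q$. Over these fields the bound of Theorem \ref{T1} (a) is therefore optimal up to a factor of at most $2$.

\end{document}
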